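\documentclass{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage[alphabetic,lite]{amsrefs}
\usepackage{mathrsfs}

\newcommand{\A}{{\mathbb A}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\G}{{\mathbb G}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Qbar}{{\overline{\Q}}}
\newcommand{\opp}{{\operatorname{opp}}}
\newcommand{\isom}{\simeq}

\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\rec}{rec}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

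\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A short proof of the Brauer--Manin obstruction on quaternionic Shimura varieties of level one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We give a short proof of Matsuda's theorem on the absence of rational points on the level one moduli spaces of QM-abelian varieties. The obstruction comes from one explicit cyclic algebra.
\end{abstract}

\section{Introduction}

Mazur's work on rational isogenies \cite{Mazur} showed that rational points of a moduli space can be ruled out by examining the Galois characters which they produce.
On a modular curve these characters come from level structures.
On the Shimura curve of an indefinite division quaternion algebra over $\Q$ they exist already at level one, at each ramified prime of the algebra.
Jordan \cite{Jordan}*{Theorem 6.3} used these canonical characters to find imaginary quadratic fields over which a Shimura curve has no points.
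Skorobogatov \cite{Skorobogatov}*{Theorem 3.1} realized a power of the canonical character by an \'etale covering, and so traced Jordan's result to the Brauer--Manin obstruction.
Rotger--de Vera-Piquero \cite{RdVP} treated fields which do not split the algebra, and Arai \cites{AraiNonexistence,AraiBM} treated fields of higher degree.

Matsuda \cite{Matsuda} carried this method over to higher dimensions.
Let $B$ be a totally indefinite division quaternion algebra over a totally real field $F$ of degree $d$, and let $M^B$ be the associated PEL Shimura variety of level one.
The purpose of this paper is to give a short proof of his main theorem, in the following form.
The finite set $Q(N,u)$ is recalled in Definition~\ref{exceptional}.

\begin{theorem} \label{main}
Let $k$ be a number field and $u$ a positive integer.
Let $\mathfrak{q}$ be a prime of $k$ of residue characteristic $q$, and let $p_F$ be a prime of $F$ whose residue field has $p^r$ elements, with $p$ prime.
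Suppose that:
\begin{enumerate}
\item $q \nmid 2\Delta$.
\item $N(\mathfrak{q})$ is an odd power of $q$.
\item $F(\sqrt{-q})$ does not split $B$.
\item $p_F \notin Q(N(\mathfrak{q}),u)$.
\item The absolute inertia degree $f_\mathfrak{p}$ of each prime $\mathfrak{p} \mid p$ of $k$ satisfies $\gcd(2r,f_\mathfrak{p}) = r$.
\item $p_F \mid \mathfrak{d}_{B/F}$.
\end{enumerate}
Then $M^B(\A_k)^{\Br_1}$ is empty, and hence so is $M^B(k)$.
\end{theorem}

In \cite{Matsuda}*{Theorems 1.1 and 3.15} the field $k$ is also required to contain the normal closure of $F$, and $u$ is $2$, or $1$ when $B \otimes_\Q k \isom M_2(F \otimes k)$.
Neither restriction is needed here.
We obtain the theorem from a more precise one, Theorem~\ref{explicit}, which has a smaller exceptional set and exhibits a Brauer class whose local invariant is always nonzero at $\mathfrak{q}$ and always zero elsewhere.

The general plan, which is to confront a reciprocity law with the finitely many possible Frobenius eigenvalues at $\mathfrak{q}$, is Jordan's, and the use of an \'etale covering is Skorobogatov's.
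Two changes make the proof short.

First, we replace the canonical character $\rho$, which takes values in $\F_{p^{2r}}^*$, by a power of $\rho^{p^r-1}$.
Its order divides $p^r+1$, and condition~5 forces the square of \emph{any} character of such an order to be unramified above $p$ (Lemma~\ref{at_p}).
Thus we never determine $\rho$ on the inertia groups above $p$ or compare it with the cyclotomic character, as is done in \cite{Matsuda}*{Lemmata 3.4--3.7, Proposition 3.8}.

Second, we never ask over which field a point has a model.
A Galois element, together with an isomorphism between an abelian variety and its conjugate, gives an endomorphism of the reduction.
One elementary lemma on endomorphisms (Lemma~\ref{endomorphisms}) then shows that the covering is \'etale, shows that its characters are unramified away from $p$, and controls the Frobenius at $\mathfrak{q}$.
This replaces the computation of ramification indices in \cite{Matsuda}*{Section 2}, the auxiliary quadratic extension of $k$, and all the results on fields of definition and on endomorphism algebras imported there from \cite{MatsudaLevel}.
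The idea of working over the field of moduli appears in \cite{RdVP}, and that of letting Galois elements act on the reduction goes back to Serre--Tate \cite{SerreTate}.

Apart from the existence of the moduli space, we use only textbook facts on abelian varieties and from algebraic number theory, which are stated where they are needed.
In particular we use neither descent theory, nor Honda--Tate theory, nor Shimura's theorem on real points.

\textit{Notation.}
We keep the setting of \cite{Matsuda}.
Fix a positive involution $*$ of $B$ and a maximal order $O_B$ stable under it.
By Albert's classification \cite{Mumford}*{Section 21, Theorem 2}, $*$ becomes transposition under some isomorphism $B \otimes_\Q \R \isom M_2(\R)^d$.
Hence $B^+ := \{ b \in B : b^* = b \}$ contains $F$ and has dimension $3d$ over $\Q$.
We write $\mathfrak{d}_{B/F}$ for the product of the primes of $F$ ramified in $B$, and $\Delta$ for the product of the rational primes which ramify in $F$ or lie below a factor of $\mathfrak{d}_{B/F}$.
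Put
\begin{equation*}
n := \lcm \{ m : [F(\zeta_m):F] \le 2 \},
\end{equation*}
where $\zeta_m$ is a root of unity of order $m$.
This is the integer $n_{\lcm}$ of \cite{Matsuda}, and it is divisible by $12$.

For a positive integer $N$, let $FR(N) \subseteq \Qbar$ be the finite set of roots of the polynomials $T^2 - tT + N$, where $t \in O_F$ has absolute value at most $2\sqrt{N}$ at every real place.
For $\beta \in FR(N)$ the other root $\overline{\beta} = N/\beta$ is the complex conjugate of $\beta$.

The absolute Galois group of a field $L$ is $G_L$.
For a nonarchimedean local field $L$, we write $\Frob_L \in G_L$ for an arithmetic Frobenius and $\rec_L$ for the reciprocity map, which sends $O_L^*$ onto the inertia subgroup of $G_L^{\operatorname{ab}}$ and uniformizers to Frobenius elements.
For a number field $k$, the exponent of the class group is $h'_k$.
For a projective $k$-scheme $V$ we put $\Br V = H^2(V,\G_m)$ and $\Br_1 V = \ker(\Br V \to \Br V_{\overline{k}})$.
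The set $V(\A_k)^{\Br_1}$ consists of the adelic points $(x_v)_v$ with $\sum_v \inv_v \mathscr{A}(x_v) = 0$ for all $\mathscr{A} \in \Br_1 V$.
It contains $V(k)$ by the global reciprocity law.

\section{A cyclic covering of the Shimura variety} \label{Section:covering}

In this section and the next, $p_F$ is a prime dividing $\mathfrak{d}_{B/F}$ whose residue characteristic $p$ is odd, and $s := p^r$ is the order of its residue field $\F_{p_F}$.
The quotient $\F_{p_B}$ of $O_B$ by its two-sided prime ideal above $p_F$ is a quadratic field extension of $\F_{p_F}$ \cite{Voight}*{Chapter 13}.

We begin with the objects which $M^B$ classifies.

\begin{definition}
A QM-triple over an algebraically closed field $\Omega$ consists of an abelian variety $A/\Omega$, a ring homomorphism $i \colon O_B \to \End A$, and a polarization $\lambda$, such that:
\begin{enumerate}
\item The Rosati involution $\dagger$ of $\lambda$ satisfies $i(b)^\dagger = i(b^*)$ for all $b \in O_B$.
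\item $T_\ell A$ is free of rank one over $O_B \otimes \Z_\ell$ for every prime $\ell \ne \ch \Omega$.
\end{enumerate}
In particular $\dim A = 2d$. We put $V_\ell A = T_\ell A \otimes \Q$.
\end{definition}

Fix a free left $O_B$-module $\Lambda$ of rank one with a nondegenerate alternating form for which $b^*$ is adjoint to $b$.
Let $\mathscr{M}^B$ be the corresponding PEL moduli stack of level one over $\Q$.
It classifies abelian schemes $A/S$ with $i$ and $\lambda$ as in condition~1, such that $\Lie A$ is locally free of rank two over $O_F \otimes \mathscr{O}_S$ and, on each geometric fiber, $\prod_\ell T_\ell A$ is $O_B$-linearly symplectically similar to $\Lambda \otimes \hat{\Z}$.
It is a separated Deligne--Mumford stack of finite type, and the projective $\Q$-scheme $M^B$ is its coarse moduli space (see \cite{Lan}*{Section 1.4.1} and \cite{Kottwitz}*{Section 8}).
Its geometric points are QM-triples, and this is all that we use about $\Lambda$.

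The dimension count in the next lemma is a form of the known fact that compatible polarizations are unique up to $F^*$; compare \cite{Milne}*{Lemma 1.1}.

\begin{lemma} \label{endomorphisms}
Let $(A,i,\lambda)$ be a QM-triple over $\Omega$, with $\ch \Omega \ne p$.
Let $\pi$ be an $O_B$-linear endomorphism of $A$ such that $\pi^\dagger \pi$ is a positive integer $N$.
\begin{enumerate}
\item $F[\pi] \otimes_F F_\mathfrak{l}$ is a field for every prime $\mathfrak{l} \mid \mathfrak{d}_{B/F}$ of residue characteristic different from $\ch \Omega$. In particular $F[\pi]$ is a field $F(\pi)$.
\item $\pi \in FR(N)$, once $F(\pi)$ is embedded in $\Qbar$ over $F$.
\item If $N = 1$, then $\pi^n = 1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $D = \End_{O_B}(A) \otimes \Q$, which is stable under $\dagger$.
For $\ell \ne \ch \Omega$ the map $\End(A) \otimes \Q_\ell \to \End V_\ell A$ is injective \cite{Mumford}*{Section 19, Theorem 3}, so we have an injection of $F \otimes \Q_\ell$-algebras
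\begin{equation} \label{injection}
D \otimes_\Q \Q_\ell \hookrightarrow \End_{B \otimes \Q_\ell} V_\ell A \isom (B \otimes_\Q \Q_\ell)^\opp.
\end{equation}
Hence the finite commutative $F_\mathfrak{l}$-algebra $F[\pi] \otimes_F F_\mathfrak{l}$ embeds in the division algebra $B_\mathfrak{l}^\opp$, and is a field.
Since we may take $\mathfrak{l} = p_F$, the first statement follows.

Next we show that $D^+ := \{ a \in D : a^\dagger = a \}$ equals $F$.
The Weil pairing $\langle\ ,\ \rangle$ of $\lambda$ on $V_p A$ is nondegenerate and alternating, and its adjoint involution is $\dagger$ \cite{Mumford}*{Section 20}.
Let $w$ generate $V_p A$ over $B \otimes \Q_p$.
For $a \in D^+$ and $b \in B^+$ we have
\begin{equation*}
\langle aw, bw \rangle = \langle baw, w \rangle = \langle abw, w \rangle = \langle bw, aw \rangle,
\end{equation*}
so $\langle aw, bw \rangle = 0$.
The map $D^+ \otimes \Q_p \to V_p A$, $a \mapsto aw$, is injective by \eqref{injection}, and its image is orthogonal to the $3d$-dimensional space $(B^+ \otimes \Q_p)w$.
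Therefore $\dim_\Q D^+ \le 4d - 3d = d$, and $D^+ = F$.

It follows that $t := \pi + \pi^\dagger$ lies in $F$, that $\pi^2 - t\pi + N = 0$, and that $F(\pi)$ is stable under $\dagger$.
The Rosati involution is positive, and a positive involution of a number field is complex conjugation under every embedding in $\C$ \cite{Mumford}*{Section 21}.
So every conjugate of the algebraic integer $\pi$ has absolute value $\sqrt{N}$, and $t = \pi + \overline{\pi}$ is an algebraic integer of absolute value at most $2\sqrt{N}$ at every real place.
This is the second statement.
If $N = 1$, then $\pi$ is a root of unity by Kronecker's theorem, and its order divides $n$ because $[F(\pi):F] \le 2$.
\end{proof}

Let $\Gamma = (O_B/pO_B)^*$.
Let $Y$ classify the objects $(A,i,\lambda)$ of $\mathscr{M}^B$ together with a generator $\eta$ of $A[p]$ over $O_B/pO_B$.
The action $\eta \mapsto \gamma\eta$ makes $Y \to \mathscr{M}^B$ a $\Gamma$-torsor.
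As $p \ge 3$, an automorphism of a polarized abelian variety which is trivial on the $p$-torsion is trivial \cite{Mumford}*{Section 21, Theorem 5}.
Thus $Y$ is an algebraic space.
It is proper and quasi-finite over $M^B$, hence a projective scheme, and $M^B = Y/\Gamma$.

Write $\tilde{\gamma}$ for the image of $\gamma \in \Gamma$ in $\F_{p_B}^*$, and define
\begin{equation*}
\theta \colon \Gamma \to \F_{p_B}^*, \qquad \theta(\gamma) = \tilde{\gamma}^{\,n(s-1)/2}.
\end{equation*}
Since $n$ is even and $\F_{p_B}^*$ is cyclic of order $s^2-1$, the image $C$ of $\theta$ is cyclic of order dividing $s+1$.
Put $X = Y/\ker\theta$.
This is our substitute for the Shimura covering of \cites{Skorobogatov,Matsuda}.

\begin{proposition} \label{covering}
The map $X \to M^B$ is an \'etale torsor under the constant group $C$.
\end{proposition}

\begin{proof}
Suppose that $\gamma \in \Gamma$ fixes a geometric point $(A,i,\lambda,\eta)$ of $Y$.
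Then $\pi\eta = \gamma\eta$ for an automorphism $\pi$ of $(A,i,\lambda)$.
As $\pi$ is $O_B$-linear and $\pi^\dagger\pi = 1$, Lemma~\ref{endomorphisms} gives $\gamma^n\eta = \pi^n\eta = \eta$.
Hence $\gamma^n = 1$, and $\theta(\gamma) = 1$ since $s$ is odd.
Thus $\ker\theta$ contains all stabilizers, which means that $C$ acts freely on the geometric points of $X$.
The quotient map of a projective scheme by a free action of a finite group is an \'etale torsor \cite{Mumford}*{Sections 7 and 12}, and $X/C = M^B$.
\end{proof}

\section{The characters of local points} \label{Section:characters}

Let $L$ be a field of characteristic zero and $x \in M^B(L)$.
By Proposition~\ref{covering} the fiber of $X$ at $x$ defines a character $\theta_x \colon G_L \to C$.
Explicitly, choose $y \in Y(\overline{L})$ above $x$.
For each $\sigma \in G_L$ there is $\gamma \in \Gamma$ with $\sigma y = \gamma y$, and then $\theta_x(\sigma) = \theta(\gamma)$.

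We examine $\theta_x$ away from $p$, then above $p$, and finally at $\mathfrak{q}$.

\begin{lemma} \label{away_from_p}
Let $L/\Q_\ell$ be a finite extension with $\ell \ne p$, and let $x \in M^B(L)$.
Suppose that $\sigma \in G_L$ acts on the residue field $\overline{\F}_\ell$ of $\overline{L}$ by $z \mapsto z^N$, where $N \ge 1$ is a power of $\ell$.
Then there are a QM-triple over $\overline{\F}_\ell$, an $O_B$-linear endomorphism $\pi$ of its abelian variety with $\pi^\dagger\pi = N$, and a homomorphism of $O_F$-algebras $\rho \colon O_F[\pi] \to \F_{p_B}$ such that
\begin{equation*}
\theta_x(\sigma) = \rho(\pi)^{n(s-1)/2}.
\end{equation*}
In particular $\theta_x$ is unramified.
\end{lemma}

\begin{proof}
Choose $y = (A,i,\lambda,\eta)$ and $\gamma$ as above.
The equation $\sigma y = \gamma y$ provides an isomorphism $\phi \colon {}^\sigma(A,i,\lambda) \to (A,i,\lambda)$ with $\phi({}^\sigma\eta) = \gamma\eta$.

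We recall the classical reason why $A$ has good reduction.
By the semistable reduction theorem \cite{BLR}*{Section 7.4, Theorem 1}, $y$ is defined over a finite extension of $L$ over which the identity component of the special fiber of the N\'eron model is an extension of an abelian variety by a torus.
The character group of this torus, tensored with $\Q$, is a vector space over the division algebra $B$, and its $\Q$-dimension is at most $2d < \dim_\Q B$.
So the torus is trivial.

Homomorphisms and polarizations extend to the resulting abelian schemes, and reduction preserves torsion prime to $\ell$.
Denoting reductions by a subscript $0$, we obtain a QM-triple $(A_0,i_0,\lambda_0)$ over $\overline{\F}_\ell$ and a generator $\eta_0$ of $A_0[p]$.
The reduction of ${}^\sigma(A,i,\lambda)$ is the base change $(A_0^{(N)},i_0^{(N)},\lambda_0^{(N)})$ along $z \mapsto z^N$.
The relative Frobenius $\Fr \colon A_0 \to A_0^{(N)}$, which is the identity if $N = 1$, is $O_B$-linear, sends $\eta_0$ to $({}^\sigma\eta)_0$, and pulls $\lambda_0^{(N)}$ back to $N\lambda_0$.
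Hence $\pi := \phi_0 \circ \Fr$ is an $O_B$-linear endomorphism of $A_0$ with
\begin{equation*}
\pi^\dagger\pi = N, \qquad \pi\eta_0 = \gamma\eta_0.
\end{equation*}
For $g \in O_F[T]$ we get $g(\pi)\eta_0 = g(\gamma)\eta_0$, so $g(\pi) = 0$ implies $g(\gamma) = 0$ in $O_B/pO_B$.
Therefore $\rho(g(\pi)) := g(\tilde{\gamma})$ is well defined, and it has the required property.

If $\sigma$ is in the inertia group, then $N = 1$, so $\pi^n = 1$ by Lemma~\ref{endomorphisms} and $\theta_x(\sigma) = 1$.
\end{proof}

Above $p$ no geometry is needed.

\begin{lemma} \label{at_p}
Let $L/\Q_p$ be a finite extension whose inertia degree $f$ satisfies $\gcd(2r,f) = r$.
Then the square of every continuous character $\chi \colon G_L \to C$ is unramified.
\end{lemma}

\begin{proof}
The principal units of $L$ form a pro-$p$ group, and $\# C$ divides $s+1$.
Hence the order of $\chi(\rec_L O_L^*)$ divides both $p^f-1$ and $s+1$.
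By assumption $p^f$ is an odd power of $s$, so $p^f - 1 \equiv -2 \pmod{s+1}$.
\end{proof}

For the prime $\mathfrak{q}$ we need the exceptional sets and one fact on Weil numbers.

\begin{definition} \label{exceptional}
For positive integers $N$ and $e$, let $W(N,e)$ be the finite set of primes of $F$ which divide $2$ or one of the nonzero elements among
\begin{equation*}
(\beta^e - \overline{\beta}^e)^2 \in O_F, \qquad \beta \in FR(N).
\end{equation*}
As in \cite{Matsuda}, let $P(N,e)$ be the set of primes of $F$ which divide $n\mathfrak{n}_F$ or one of the nonzero elements among
\begin{equation*}
(\beta^e + \overline{\beta}^e)^2 - jN^e, \qquad \beta \in FR(N),\ j \in \{0,1,3,4\},
\end{equation*}
and for a given number field $k$ put $Q(N,u) = \bigcup_{i=1}^d P(N, unh'_k i/6)$.
Here $\mathfrak{n}_F$, which plays no role below, is the different of $F$ multiplied by the norms $N_{F(\zeta)/F}(\zeta-1)$ for the roots of unity $\zeta \ne 1$ of degree at most two over $F$.
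\end{definition}

The next lemma is a variant of \cite{Matsuda}*{Lemma 3.13}, with a shorter proof.

\begin{lemma} \label{Weil_number}
Let $q$ be an odd prime unramified in $F$, let $N$ be an odd power of $q$, and let $\beta \in FR(N)$.
If $\beta/\overline{\beta}$ is a root of unity, then $F(\beta) = F(\sqrt{-q})$.
\end{lemma}

\begin{proof}
Choose an odd $m > 0$ such that the order of $\zeta := (\beta/\overline{\beta})^m$ is a power of $2$.
Then $q$ is unramified in $F(\zeta)$, so $(\beta^m)^2 = N^m\zeta$ has odd valuation at the primes of $F(\zeta)$ above $q$.
Hence $\beta^m \notin F(\zeta)$.
As $F \subseteq F(\zeta) \subsetneq F(\beta)$ and $[F(\beta):F] \le 2$, we get $\zeta \in F$, that is, $\zeta = \pm 1$.
If $\zeta$ were $1$, then $2\beta^m = \beta^m + \overline{\beta}^m$ would lie in $F$.
So $(\beta^m)^2 = -N^m$, and $F(\beta) = F(\beta^m) = F(\sqrt{-q})$.
\end{proof}

\begin{proposition} \label{at_q}
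Let $q \nmid 2\Delta$ be a prime such that $F(\sqrt{-q})$ does not split $B$.
Let $L/\Q_q$ be a finite extension of odd inertia degree, with residue field of order $N$, and let $h$ be a positive integer with $p_F \notin W(N,nh)$.
Then $\theta_x(\Frob_L)^{2h} \ne 1$ for every $x \in M^B(L)$.
\end{proposition}

\begin{proof}
Since $p \mid \Delta$, we have $q \ne p$.
Let $\pi$ and $\rho$ be given by Lemma~\ref{away_from_p} for $\sigma = \Frob_L$, and put $e = nh$.
By Lemma~\ref{endomorphisms} and $q \nmid \Delta$, we have $\pi \in FR(N)$, and $F(\pi) \otimes_F F_\mathfrak{l}$ is a field for every $\mathfrak{l} \mid \mathfrak{d}_{B/F}$.
A quadratic extension of $F$ in which no ramified place of $B$ splits is a splitting field of $B$ \cite{Voight}*{Proposition 14.6.7}.
Thus $F(\pi) \ne F(\sqrt{-q})$, and Lemma~\ref{Weil_number} gives $\pi^e \ne \overline{\pi}^e$.

Consequently $F(\pi) = F(\pi^e)$ is quadratic over $F$, and
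\begin{equation*}
g(T) = (T - \pi^e)(T - \overline{\pi}^e) \in O_F[T]
\end{equation*}
is irreducible over $F_{p_F}$, because $F(\pi) \otimes_F F_{p_F}$ is a field.
Its discriminant $(\pi^e - \overline{\pi}^e)^2$ is nonzero, hence prime to $p_F$ by assumption.
By Hensel's lemma $g$ has no root in $\F_{p_F}$.
But $\rho(\pi^e)$ is a root of $g$ in $\F_{p_B}$.
Therefore $\rho(\pi^e) \notin \F_{p_F}$, and $\theta_x(\Frob_L)^{2h} = \rho(\pi^e)^{s-1} \ne 1$.
\end{proof}

Finally we recall cyclic algebras.
Fix an embedding $\iota \colon C \hookrightarrow \Q/\Z$.
The torsor $X$ then gives a class in $H^1(M^B,\Q/\Z)$, whose coboundary $\delta \in H^2(M^B,\Z)$ is killed by $\# C$.
For a number field $k$ and $\alpha \in k^*$, put
\begin{equation*}
(X,\alpha) := \alpha \cup \delta \in H^2(M^B_k,\G_m).
\end{equation*}
This class lies in $\Br_1 M^B_k$, because $\alpha$ becomes a $(\# C)$-th power over $\overline{k}$.
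For a finite place $v$ and $x \in M^B(k_v)$, local class field theory \cite{Serre}*{Chapter XIV, Section 1, Proposition 3} gives
\begin{equation} \label{invariant}
\inv_v (X,\alpha)(x) = \iota\bigl(\theta_x(\rec_{k_v}\alpha)\bigr).
\end{equation}

\begin{theorem} \label{explicit}
Let $k$, $\mathfrak{q}$ and $p_F$ satisfy conditions 1, 2, 3, 5 and 6 of Theorem~\ref{main}.
Suppose that $\mathfrak{q}^h = \alpha O_k$ with $h \ge 1$, and that $p_F \notin W(N(\mathfrak{q}),nh)$.
Put $\mathscr{A} = 2(X,\alpha) \in \Br_1 M^B_k$.
Then for every place $v$ of $k$ and every $x \in M^B(k_v)$,
\begin{equation*}
\inv_v \mathscr{A}(x) \ne 0 \iff v = \mathfrak{q}.
\end{equation*}
In particular $M^B(\A_k)^{\Br_1} = \varnothing$.
\end{theorem}

\begin{proof}
The prime $p$ is odd by the definition of $W$, so the preceding results apply.
If $v$ is infinite, then $\Br k_v$ is killed by $2$, so $\mathscr{A}(x) = 0$.
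If $v$ is finite and $v \ne \mathfrak{q}$, then $\alpha$ is a unit at $v$, and $\theta_x^2$ is unramified by Lemma~\ref{away_from_p} or Lemma~\ref{at_p}.
So the invariant vanishes by \eqref{invariant}.
If $v = \mathfrak{q}$, then $\theta_x$ is unramified and $\alpha$ has valuation $h$.
So the invariant is $\iota(\theta_x(\Frob_{k_\mathfrak{q}})^{2h})$, which is nonzero by Proposition~\ref{at_q}.
Hence the sum of the invariants of $\mathscr{A}$ is nonzero at every adelic point.
\end{proof}

It remains to compare the exceptional sets.

\begin{proof}[Proof of Theorem~\ref{main}]
Put $N = N(\mathfrak{q})$, $h = uh'_k$ and $m = nh/6$.
Then $\mathfrak{q}^h$ is principal.
For $\beta \in FR(N)$ and $a = \beta^m + \overline{\beta}^m$, the factorization of a difference of sixth powers gives
\begin{equation*}
(\beta^{6m} - \overline{\beta}^{6m})^2 = a^2 (a^2 - N^m)^2 (a^2 - 3N^m)^2 (a^2 - 4N^m).
\end{equation*}
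Since also $2 \mid n$, we get $W(N,nh) \subseteq P(N,m) \subseteq Q(N,u)$.
Thus condition~4 implies $p_F \notin W(N,nh)$, and Theorem~\ref{explicit} applies.
\end{proof}

\begin{remark}
Suppose that $\mathfrak{q}$ is the only prime of $k$ above $q$, as in \cite{AraiNonexistence}*{Theorem 1.1}.
Take $\alpha = q$, and let $h$ be the ramification index of $\mathfrak{q}$.
Then Theorem~\ref{explicit} holds without condition~5.
Indeed, that condition was used only at the places $v \mid p$.
There $q^{p-1}$ is a principal unit, so the order of $\theta_x(\rec_{k_v} q)$ divides $\gcd(p-1,s+1) = 2$.
\end{remark}

\end{document}
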